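\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\exm}{ex_m}
\DeclareMathOperator{\df}{def}

\title{\Large\bf A short proof of the extremal function for Petersen minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hendrey and Wood proved that a graph with $n\geq 3$ vertices, at least $5n-11$ edges and no Petersen minor is a $(K_9,2)$-cockade with at most two edges deleted. In particular, $5n-8$ edges force a Petersen minor. We give a short, self-contained proof of their theorem. It uses no computer search and no enumeration of neighbourhoods.
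\end{abstract}

\section{Introduction}\label{intro}

A \emph{minor} of a graph $G$ is any graph isomorphic to one that arises from a subgraph of $G$ by contracting edges. The \emph{extremal function} $\exm(n,H)$ is the largest number of edges in a graph that has $n$ vertices and does not have $H$ as a minor.

This function has been determined exactly for rather few graphs $H$. They include $K_t$ for $t\leq 7$ \cite{Mader68}, $K_8$ \cite{Jorgensen}, $K_9$ \cite{SongThomas} and $K_{2,t}$ \cite{CRS}. Proofs of such results often end in a long inspection of the possible neighbourhoods of a vertex of small degree. We show that for the Petersen graph this inspection can be avoided.

\subsection{Petersen Minors}

Let $\PP$ denote the Petersen graph (see Figure~\ref{Pet}). Graphs with no $\PP$-minor are the subject of Tutte's 4-flow conjecture \cite{Tutte}. Hendrey and Wood \cite{HW} found how dense they can be.

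\begin{thm}[\cite{HW}]\label{main}
Let $n\geq 2$. Then $\exm(n,\PP)\leq 5n-9$, and the bound is attained exactly when $n\equiv 2\pmod 7$.
\end{thm}

They deduced that $\PP$-minor-free graphs have chromatic number at most 9 and vertex arboricity at most 5.

\subsection{Extremal Graphs}\label{cockades}

The class of \emph{$(K_9,2)$-cockades}, or simply \emph{cockades}, is the smallest class that contains every copy of $K_9$, and contains $G_1\cup G_2$ whenever it contains $G_1$ and $G_2$ and $G_1\cap G_2\cong K_2$. The following facts are immediate by induction. There is a cockade on $n$ vertices if and only if $n\in\{9,16,23,\dots\}$, and each has $5n-9$ edges. Every clique of a cockade lies in a $K_9$ subgraph. No cockade other than $K_9$ is 3-connected.

Cockades are $\PP$-minor-free (see Appendix~\ref{app}). So Theorem~\ref{main}, which is trivial for $n=2$, follows from the main theorem of \cite{HW}. This is the result that we reprove.

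\begin{thm}[\cite{HW}]\label{extremal}
If $G$ is a $\PP$-minor-free graph with $n\geq 3$ vertices and at least $5n-11$ edges, then $G$ is obtained from a $(K_9,2)$-cockade by deleting at most two edges.
\end{thm}

\subsection{Earlier Work}

The only earlier proof of Theorem~\ref{extremal} that we know is the one in \cite{HW}. It uses a computer check of dense 10-vertex graphs, a list of 42 configurations for vertices of degree 8, and long case analyses for degrees 6 and 9.

We assume no result from \cite{HW}, but we take several ideas from it. The first is the opening reduction, which shows that a minimal counterexample is 4-connected and has every edge in five triangles. This style of argument goes back to Mader \cite{Mader68}. Our tables are a variant of the tables that \cite{HW} uses for degrees 6 and 7. The Petersen minors that we build around a vertex of degree 6 also appear there, as does the exceptional neighbourhood in Lemma~\ref{inside}.

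Lemma~\ref{outside} is related to a theorem of J{\o}rgensen on rooted $K_{4,2}$-minors and to its strengthening by Norin and Totschnig; see \cite[Section~2]{NT} for both. Those results assume many edges, whereas we use triangles. The use of a minimal side in Section~\ref{endsec} is a standard device from Mader's theory of atoms \cite{Mader71}.

The main new step is to regard $\PP$ as \emph{three} tables on the same four roots. One table is found outside a neighbourhood, in whichever of three types we ask for. This leaves enough freedom inside the neighbourhood for one short lemma to cover degrees 7, 8 and 9.

\subsection{Notation}

Graphs are finite and simple. A \emph{fragment} is a non-empty set of vertices that induces a connected subgraph. We identify a component with its vertex set, and a vertex $x$ with the fragment $\{x\}$. For a set $X$ of vertices, $N(X)$ is the set of vertices outside $X$ with a neighbour in $X$, and $N[X]:=X\cup N(X)$. Disjoint sets are \emph{adjacent} if some edge joins them, and \emph{complete} to each other if all possible edges do. A \emph{$k$-cut} is a set of $k$ vertices whose deletion leaves a disconnected graph. When a fragment is contracted \emph{into} a vertex $s$, the resulting vertex is again called $s$.

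The \emph{deficit} of a graph $G$ is
\[\df(G):=5|V(G)|-|E(G)|.\]
Every cockade has deficit 9.

An \emph{$A$--$B$ path} meets $A$ in precisely its first vertex and $B$ in precisely its last; it may be a single vertex. Apart from Hall's marriage theorem, we use only the following textbook results (see \cite{Diestel}).
\begin{itemize}
\item (Menger) Give the vertices of a graph positive integer weights. If every set that meets all $A$--$B$ paths has total weight at least $k$, then there are $k$ $A$--$B$ paths such that each vertex of weight $w$ is on at most $w$ of them. (This follows from the usual form, in which all weights are 1, by duplicating vertices.)
\item (Dirac) A graph with $m\geq 3$ vertices and minimum degree at least $m/2$ has a Hamilton cycle.
\item Since $\PP$ is cubic, every graph with a $\PP$-minor contains a subdivision of $\PP$.
\end{itemize}

\section{Outline of Proof}\label{sketch}

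The Petersen graph consists of four \emph{roots} and three disjoint edges. Each of these edges splits the roots into two pairs, namely the pairs adjacent to its two ends, and all three possible splittings occur. We call such an edge, or a subgraph that contracts to one, a \emph{table}, and we call the splitting its \emph{type}. Every Petersen minor in this paper is found as three tables.

Let $G$ be a minimal counterexample to Theorem~\ref{extremal}. Section~\ref{basic} shows that $G$ is 4-connected and that each edge is in at least five triangles. It also shows that if $G-N[v]$ has an edge, then $G-N[v]$ contains a table of any desired type on some four roots in $N(v)$. Section~\ref{6sec} excludes vertices of degree 6. Section~\ref{789sec} shows that if $v$ has degree 7, 8 or 9, then $N[v]$ supplies two more tables, with one exception, and that the exception places $v$ in a 4-cut. Section~\ref{endsec} chooses $v$ so that this cannot happen.

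\section{Basic Results}\label{basic}

Let $S=\{a,b,c,d\}$ be a set of four vertices of a graph $H$, called \emph{roots}. A \emph{type} is one of the three partitions $ab|cd$, $ac|bd$, $ad|bc$ of $S$ into pairs. A \emph{table on $S$} of a given type is a pair $(X,Y)$ of disjoint adjacent fragments of $H-S$ such that $X$ is adjacent to both roots in one pair and $Y$ is adjacent to both roots in the other. A table may have more than one type. We use the next lemma constantly, usually without comment.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[line width=0.6pt,
 v/.style={circle,draw,fill=gray,inner sep=0pt,minimum size=2.4mm},
 r/.style={circle,draw,fill=white,inner sep=0pt,minimum size=4.6mm,font=\small}]
\node[v] (o0) at (90:2) {};
\node[r] (o1) at (18:2) {$a$};
\node[v] (o2) at (-54:2) {};
\node[v] (o3) at (-126:2) {};
\node[r] (o4) at (162:2) {$b$};
\node[v] (i0) at (90:1) {};
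\node[v] (i1) at (18:1) {};
\node[r] (i2) at (-54:1) {$c$};
\node[r] (i3) at (-126:1) {$d$};
\node[v] (i4) at (162:1) {};
\draw (o3)--(o4)--(o0)--(o1)--(o2);
\draw (o1)--(i1) (o2)--(i2) (o3)--(i3) (o4)--(i4);
\draw (i4)--(i2)--(i0)--(i3)--(i1);
\draw[line width=2.4pt] (o0)--(i0) (o2)--(o3) (i1)--(i4);
\end{tikzpicture}
\caption{The Petersen graph. The bold edges are tables of the three types.}\label{Pet}
\end{figure}

\begin{lem}\label{tables}
Let $S$ be a set of four roots in a graph $H$, and let $X$ and $Y$ be disjoint adjacent fragments of $H-S$.
\begin{enumerate}
\item[\textup{(a)}] If each of $X,Y$ is adjacent to at least two roots, and each root is adjacent to $X$ or $Y$, then $(X,Y)$ is a table.
\item[\textup{(b)}] If one of $X,Y$ is adjacent to all four roots and the other to at least three, then $(X,Y)$ is a table of every type.
\item[\textup{(c)}] If $H$ has three disjoint tables on $S$, one of each type, then $\PP$ is a minor of $H$.
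\end{enumerate}
\end{lem}

\begin{proof}
For (a), give $X$ a pair of roots adjacent to $X$ that includes every root not adjacent to $Y$. For (b), any three roots include one pair of each type. For (c), view $\PP$ as the graph on the 2-subsets of $\{1,\dots,5\}$ in which disjoint sets are adjacent. Take the four sets containing 5 as roots. The other six vertices form the edges $\{12,34\}$, $\{13,24\}$ and $\{14,23\}$, which are tables of the three types and account for all 15 edges.
\end{proof}

The following averaging argument replaces the computer search in \cite{HW}.

\begin{lem}\label{ten}
Let $H$ be a 10-vertex graph with minimum degree at least 3. If $H/xy$ has at least 34 edges for some edge $xy$, then $\PP$ is a subgraph of $H$. In particular, adding a vertex of degree at least 3 to a 9-vertex graph with at least 34 edges creates a $\PP$ subgraph.
\end{lem}

\begin{proof}
Let $U:=V(H)\setminus\{x,y\}$, and note that $H/xy$ has at most two non-edges. Each of $x$ and $y$ has at least two neighbours in $U$, and together they have at least six. So $(x,y)$ is a table on some set $S\subseteq U$. Map $S\cup\{x,y\}$ to the roots and the corresponding table of $\PP$, and map $U\setminus S$ to the other four vertices of $\PP$ by a uniformly random bijection. A pair of vertices of $U$ is mapped to an edge with probability $\frac13$, $\frac12$ or $0$, according as it contains zero, one or two roots. So with positive probability no non-edge of $H$ is mapped to an edge, as required, unless $H[U]$ has two non-edges and each contains exactly one root.

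In that case every vertex of $U$ is adjacent to $x$ or $y$. Let $sw$ be one of the two non-edges, where $s\in S$, and say $w$ is adjacent to $x$. Of the two roots assigned to $x$, replace one that is not $s$ by $w$. Now $sw$ contains two roots, and the argument above succeeds.

For the last assertion, let $x$ be the new vertex and $y$ any of its neighbours.
\end{proof}

For the rest of the proof, $G$ is a counterexample to Theorem~\ref{extremal} with the fewest vertices, and subject to that the fewest edges. Let $n:=|V(G)|$. Thus $\df(G)\leq 11$, and $G$ is $\PP$-minor-free but is not a spanning subgraph of a cockade. Graphs with between three and eight vertices have deficit at least 12, and $K_9$ is a cockade, so $n\geq 10$. By minimality:
\begin{enumerate}
\item[$(*)$] Every $\PP$-minor-free graph $H$ with $2\leq |V(H)|<n$ has $\df(H)\geq 9$. If also $|V(H)|\geq 3$ and $\df(H)\leq 11$, then $H$ is a cockade with at most two edges deleted.
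\end{enumerate}

\begin{lem}\label{connect}
$G$ is 4-connected.
\end{lem}

\begin{proof}
Suppose that $G$ has a $k$-cut $S$ with $k\leq 3$, and take $k$ minimum. Then each component of $G-S$ is adjacent to every vertex of $S$. Write $G=G[A]\cup G[B]$, where $A\cap B=S$ and $A,B\neq V(G)$. Obtain $G_A$ and $G_B$ from $G[A]$ and $G[B]$ by making $S$ a clique.

A subdivision of $\PP$ in $G_A$ has no triangle, so the edges that it uses inside $S$ have a common end $s$. Contracting a component of $G-A$ into $s$ creates all these edges. Hence $G_A$ is $\PP$-minor-free, and likewise so is $G_B$. Since $|E(G)|\leq |E(G_A)|+|E(G_B)|-\binom k2$,
\[\df(G_A)+\df(G_B)\leq 11+5k-\tbinom k2 .\]
For $k=0,1,2,3$ the right-hand side is $11,16,20,23$ respectively. By $(*)$, the left-hand side is at least $9+5$ if $k=0$, and at least $9+9$ if $k=1$. So $k\geq 2$.

If $k=2$, then both deficits are at least 9, and so both are at most 11. By $(*)$, $G_A$ and $G_B$ are spanning subgraphs of cockades. These cockades meet in the edge on $S$, so their union is a cockade with $G$ as a spanning subgraph, a contradiction.

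If $k=3$, then we may assume that $\df(G_A)\leq 11$. By $(*)$, the triangle $S$ lies in a set $Q$ of nine vertices that spans at least 34 edges of $G_A$. Add to $G_A[Q]$ a vertex $x$ with neighbourhood $S$. The result contains $\PP$ by Lemma~\ref{ten}. This copy of $\PP$ uses all three edges at $x$, and therefore no edge inside $S$. Contracting a component of $G-A$ to form $x$ now gives a $\PP$-minor of $G$, a contradiction.
\end{proof}

\begin{lem}\label{triangles}
\textup{(a)} $\df(G)=11$.

\textup{(b)} Every proper induced subgraph of $G$ with at least three vertices has deficit at least 12.

\textup{(c)} The ends of each edge of $G$ have at least five common neighbours. Hence $G$ has minimum degree at least 6, and each $G[N(v)]$ has minimum degree at least 5.
\end{lem}

\begin{proof}
(a) For any edge $e$, the graph $G-e$ is 3-connected and has at least ten vertices, so it is not a spanning subgraph of a cockade. By minimality, $\df(G-e)\geq 12$.

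(b) Otherwise, by $(*)$, some set $Q$ of nine vertices spans at least 34 edges of $G$. A component of $G-Q$ has at least four neighbours in $Q$. Contract it and apply Lemma~\ref{ten} to obtain a $\PP$-minor.

(c) If the ends of $e$ have at most four common neighbours, then $\df(G/e)\leq 11$. Since $G/e$ is 3-connected, $(*)$ shows that it has nine vertices and at least 34 edges. Then $G$ contains $\PP$ by Lemma~\ref{ten}.
\end{proof}

By Lemma~\ref{connect}, every fragment $D$ with $N[D]\neq V(G)$ has $|N(D)|\geq 4$. Call such a fragment a \emph{side} if $|N(D)|=4$. So the sides are the components that result from deleting 4-cuts. Every side contains an edge, since $G$ has minimum degree at least 6.

\begin{lem}\label{outside}
Let $C$ be a fragment of $G$ with $|C|\geq 2$ and $N[C]\neq V(G)$. Then there is a set $S\subseteq N(C)$ of four roots such that, for each type, $C$ contains a table on $S$ of that type.
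\end{lem}

\begin{proof}
Let $D$ be a minimal side contained in $C$, or let $D:=C$ if there is none. In both cases $D$ contains an edge $xy$, and no proper subset of $D$ is a side. Let $W$ consist of $x$ and the common neighbours of $x$ and $y$. Then $W\subseteq N[D]$ and $|W|\geq 6$.

There are four disjoint $W$--$N(D)$ paths in $G-y$. For otherwise some set $Z$ of at most three vertices meets all such paths. Then a component of $G-y-Z$ that meets $W$ avoids $N(D)$, and so lies in $D\setminus\{y\}$. It has at most four neighbours, so it is a side, a contradiction. These four paths lie in $D$ except for their last vertices.

If $D\neq C$, then $|N(D)|=4$, and Lemma~\ref{connect} gives four disjoint $N(D)$--$N(C)$ paths. They avoid $D$, and we append them to the previous paths. In either case we have four disjoint paths from $W$ to $N(C)$ that avoid $y$ and lie in $C$ except for their last vertices. At most one of them starts at $x$, and the others avoid $x$. Let $S$ be the set of last vertices.

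Given a type, write it as $ab|cd$ so that the paths to $c$ and $d$ avoid $x$. Let $X$ consist of $x$ and the vertices outside $S$ of the paths to $a$ and $b$. Let $Y$ consist of $y$ and the vertices outside $S$ of the paths to $c$ and $d$. Then $(X,Y)$ is the required table.
\end{proof}

\section{Degree 6 Vertices}\label{6sec}

Suppose that $G$ has a vertex $v$ of degree 6, and let $K:=N[v]$. By Lemma~\ref{triangles}(c), $K$ is a clique of size 7. We derive a contradiction.

\begin{clm}\label{attach}
At least five vertices of $K$ have a neighbour outside $K$.
\end{clm}

\begin{proof}
Otherwise some three vertices of $K$ are together incident with only 15 edges. Deleting them leaves the deficit equal to 11, contrary to Lemma~\ref{triangles}(b).
\end{proof}

\begin{clm}\label{onecomp}
$G-K$ is connected.
\end{clm}

\begin{proof}
If $G-K$ has no edge, then all $n-6\geq 4$ vertices outside $N(v)$ are complete to $N(v)$. Take four of them as roots. Three disjoint edges in $N(v)$ are then tables of every type, giving a $\PP$-minor. So some component $C$ of $G-K$ has an edge. Let $S\subseteq N(C)\subseteq N(v)$ be given by Lemma~\ref{outside}.

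Suppose that $C'$ is another component. Since $|N(C')|\geq 4$ and $|N(v)\setminus S|=2$, at least two roots are adjacent to $C'$. If $C'$ has a neighbour $p\in K\setminus S$, then $(C',p)$ is a table. The other two vertices of $K\setminus S$ form a table of a second type, and $C$ contains a table of the third, giving a $\PP$-minor.

Hence $N(C')=S$ for every component $C'\neq C$. Such a component is a side, so it has an edge. The same argument with $C$ and $C'$ exchanged now gives $N(C)=S$. This contradicts Claim~\ref{attach}.
\end{proof}

\begin{lem}\label{no6}
$G$ has no vertex of degree 6.
\end{lem}

\begin{proof}
With $v$ and $K$ as above, let $C:=V(G)\setminus K$. Then $C$ is a fragment, $|C|\geq 3$ and $|N(C)|\geq 5$. We first contract edges, keeping the vertices of $K$ distinct, to obtain the following configuration: distinct vertices $a,b,c,p,q\in K$, a vertex $z\notin K$ adjacent to $p$ and $q$, and a table on $\{a,b,c,z\}$ that avoids $K$.

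\medskip\noindent\textbf{Case 1.} \emph{$C$ contains no side:}

Let $xyz$ be a path in $C$ and let $U:=\{x,y,z\}$. Give $x$ and $z$ weight 2, and all other vertices weight 1. Suppose that a set $Z$ of weight at most 4 meets all $U$--$K$ paths. Then $Z$ misses a vertex of $U$, and the component of $G-Z$ containing this vertex is a side in $C$, a contradiction. By Menger's theorem there are five $U$--$K$ paths, two from $x$, one from $y$ and two from $z$, that are disjoint apart from their first vertices. Contract each, except for its first vertex, into its last vertex. This gives the configuration, with table $(x,y)$.

\medskip\noindent\textbf{Case 2.} \emph{$C$ contains a side:}

Let $D$ be a maximal side in $C$ and let $U:=N(D)$. Since $|N(C)|\geq 5$, we have $D\neq C$, so there is a vertex $z\in U\cap C$. Give $z$ weight 2, and all other vertices weight 1. Suppose that a set $Z$ of weight at most 4 meets all $U$--$K$ paths. These paths avoid $D$, so we may assume that $Z$ does too. The component $D'$ of $G-Z$ containing $D$ then lies in $C$. By Lemma~\ref{connect}, $|Z|=4$, and so $z\notin Z$. Thus $D'$ is a side containing $D\cup\{z\}$, contrary to maximality.

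So there are five $U$--$K$ paths, two from $z$ and one from each other vertex of $U$, that are disjoint apart from $z$. Contract each, except for $z$, into its last vertex. By Lemma~\ref{outside}, $D$ contains a table on $U$, and this gives the configuration.

\medskip
Now let $p'$ and $q'$ be the remaining two vertices of $K$. Each of $p,q$ is adjacent to all four roots $a,b,c,z$, and each of $p',q'$ is adjacent to $a,b,c$. So $(p,p')$ and $(q,q')$ are tables of every type. With the table avoiding $K$, they give a $\PP$-minor, a contradiction.
\end{proof}

\section{Degree 7, 8 and 9 Vertices}\label{789sec}

The next lemma is all that we need to know about the neighbourhoods of these vertices.

\begin{lem}\label{inside}
Let $v$ be a vertex of degree 7, 8 or 9, let $H:=G[N(v)]$, and let $S$ be any set of four roots in $H$. Then at least one of the following holds.
\begin{enumerate}
\item[\textup{(i)}] After contracting at most two vertices of $H-S$ into adjacent roots, $G[N[v]]$ contains two disjoint tables on $S$ of different types.
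\item[\textup{(ii)}] $\deg(v)=9$, and $H$ contains two disjoint non-adjacent triangles, each complete to the remaining three vertices of $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R:=V(H)\setminus S$, so that $3\leq |R|\leq 5$. Since $H$ has minimum degree at least 5, each root has at least two neighbours in $R$, and a vertex of $R$ with $k$ neighbours in $R$ is adjacent to at least $5-k$ roots. In particular, each vertex of $R$ has neighbours in both $R$ and $S$. Note that if $x\in R$ has at most two neighbours in $R$, then $(x,v)$ is a table of every type. For such a vertex $x$, any table in $R\setminus\{x\}$ proves (i).

\medskip\noindent\textbf{Case 1.} \emph{$H[R]$ is disconnected:}

One component is a single edge. Its ends are adjacent to all four roots, so it is a table. The other component has at most three vertices, and any of them serves as $x$.

\medskip\noindent\textbf{Case 2.} \emph{$H[R]$ is connected and has minimum degree at most 2:}

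Let $x$ have minimum degree in $H[R]$. Then $R\setminus\{x\}$ is a fragment, because a connected graph on at most five vertices with a cut vertex of degree 2 also has a vertex of degree 1. There are two vertices $y,z\in R\setminus\{x\}$ with at most three neighbours in $R$: any two will do if $|R|\leq 4$, and two non-neighbours of $x$ will do if $|R|=5$. Each of $y,z$ is adjacent to at least two roots. By deleting an edge of a spanning tree, partition $R\setminus\{x\}$ into adjacent fragments $Y\ni y$ and $Z\ni z$. Every root has a neighbour in $Y\cup Z$, so $(Y,Z)$ is a table.

\medskip\noindent\textbf{Case 3.} \emph{$H[R]$ has minimum degree at least 3:}

Here $|R|\geq 4$. First suppose that $S$ can be matched into $R$, by edges $s_iw_i$ for $i\in\{1,2,3,4\}$.

If $|R|=5$, let $x$ be the unmatched vertex. By Dirac's theorem we may choose the labels so that $xw_1w_2w_3w_4$ is a cycle. Contract $w_1$ into $s_1$ and $w_4$ into $s_4$. If $|R|=4$, then $R$ is a clique, and we may assume that $w_2$ is a second neighbour of $s_1$. Let $x:=w_1$, and contract $w_4$ into $s_4$. In both cases, $(w_2,w_3)$ is now a table of type $s_1s_2|s_3s_4$, and $(x,v)$ is a table of type $s_1s_4|s_2s_3$. So (i) holds.

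Otherwise, by Hall's theorem, some set $X\subseteq S$ has fewer than $|X|$ neighbours in $R$. Each root has at least two neighbours in $R$, and $S$ has $|R|\geq 4$, so $|X|=3$. The set $Y:=R\setminus N(X)$ has at least $|R|-2$ vertices. A vertex of $Y$ has at least five neighbours in $H$ and none in $X$, which forces $|V(H)|=9$. Hence $|Y|\geq 3$. Now each vertex of $X\cup Y$ has at least three non-neighbours in the other of these two sets, and at most three non-neighbours in $H$ altogether. So $|Y|=3$, and $X$ and $Y$ satisfy (ii).
\end{proof}

\begin{lem}\label{incut}
If $v$ has degree 7, 8 or 9 and $G-N[v]$ has an edge, then $G$ has a 4-cut $T$ with $v\in T\subseteq N[v]$.
\end{lem}

\begin{proof}
Let $C$ be a component of $G-N[v]$ with an edge, and let $S\subseteq N(C)\subseteq N(v)$ be given by Lemma~\ref{outside}. Apply Lemma~\ref{inside} to $S$. In outcome (i), $C$ contains a table of the third type, giving a $\PP$-minor. So (ii) holds, with triangles $X$ and $Y$ say. The set $T:=N[v]\setminus(X\cup Y)$ has four vertices, contains $v$, and is complete to $X\cup Y$.

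If $G-T$ is connected, then it contains an $X$--$Y$ path, which we contract to an edge between $X$ and $Y$. Now $X\cup Y$ has a perfect matching. Its three edges are tables on $T$ of every type, giving a $\PP$-minor. Hence $T$ is a 4-cut.
\end{proof}

\section{Final Step}\label{endsec}

\begin{proof}[Proof of Theorem~\ref{extremal}]
Let $G$ be the counterexample chosen in Section~\ref{basic}. By Lemmas~\ref{triangles} and~\ref{no6}, $G$ has minimum degree at least 7.

\medskip\noindent\textbf{Case 1.} \emph{$G$ has a 4-cut:}

Let $D$ be a minimal side and let $J:=G[N[D]]$. By Lemma~\ref{triangles}(b),
\[\sum_{u\in N[D]}\bigl(10-\deg_J(u)\bigr)=2\df(J)\geq 24 .\]
Each vertex of $N(D)$ has a neighbour in $D$, and at least five common neighbours with it, all of which lie in $J$. So the four vertices of $N(D)$ contribute at most 16 to the sum. Hence some $v\in D$ has $\deg_G(v)=\deg_J(v)\leq 9$.

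Each component of $G-N[D]$ is a side with neighbourhood $N(D)$. In particular $G-N[v]$ has an edge, and Lemma~\ref{incut} gives a 4-cut $T$ with $v\in T\subseteq N[D]$. Since $v\in D$, the set $N(D)\setminus T$ is non-empty, and each of its vertices is adjacent to every component of $G-N[D]$. Thus $G-(D\cup T)$ is connected. Another component of $G-T$ therefore lies in $D\setminus\{v\}$. It is a side, contrary to the minimality of $D$.

\medskip\noindent\textbf{Case 2.} \emph{$G$ has no 4-cut:}

Let $v$ be a vertex of minimum degree. Since $|E(G)|=5n-11$, we have $\deg(v)\leq 9$. By Lemma~\ref{incut}, $G-N[v]$ has no edge. By the choice of $v$, every vertex outside $N(v)$ is then complete to $N(v)$. There are at least three such vertices $u_1,u_2,u_3$, for otherwise $|E(G)|\geq n(n-2)/2\geq 5n-10$.

Choose $c\in N(v)$. The graph $G[N(v)]-c$ has between six and eight vertices and minimum degree at least 4, so it has a Hamilton cycle. Contract this to a 6-cycle $s_1w_3s_2w_1s_3w_2$. For $\{i,j,k\}=\{1,2,3\}$, the pair $(u_i,w_i)$ is a table on $\{c,s_1,s_2,s_3\}$ of type $cs_i|s_js_k$. So $\PP$ is a minor of $G$, and this contradiction completes the proof.
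\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0.25ex}

\bibitem{CRS} M.~Chudnovsky, B.~Reed and P.~Seymour. The edge-density for $K_{2,t}$ minors. \emph{J. Combin. Theory Ser. B}, 101:18--46, 2011.

\bibitem{Diestel} R.~Diestel. \emph{Graph Theory}. Springer, 5th edition, 2017.

\bibitem{HW} K.~Hendrey and D.~R. Wood. The extremal function for Petersen minors. \emph{J. Combin. Theory Ser. B}, 131:220--253, 2018. arXiv:1508.04541.

\bibitem{Jorgensen} L.~K. J{\o}rgensen. Contractions to $K_8$. \emph{J. Graph Theory}, 18:431--448, 1994.

\bibitem{Mader68} W.~Mader. Homomorphies\"atze f\"ur Graphen. \emph{Math. Ann.}, 178:154--168, 1968.

\bibitem{Mader71} W.~Mader. Eine Eigenschaft der Atome endlicher Graphen. \emph{Arch. Math.}, 22:333--336, 1971.

\bibitem{NT} S.~Norin and A.~Totschnig. Every graph with no $K_7^{\vee}$-minor is 6-colorable. arXiv:2507.03244, 2025.

\bibitem{SongThomas} Z.-X. Song and R.~Thomas. The extremal function for $K_9$ minors. \emph{J. Combin. Theory Ser. B}, 96:240--252, 2006.

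\bibitem{Tutte} W.~T. Tutte. On the algebraic theory of graph colorings. \emph{J. Combin. Theory}, 1:15--50, 1966.

\end{thebibliography}

\appendix
\section{Appendix}\label{app}

For completeness we include the standard fact quoted in Section~\ref{cockades}. It is needed only for the lower bound in Theorem~\ref{main}.

\begin{lem}
Every cockade is $\PP$-minor-free.
\end{lem}

\begin{proof}
The graph $K_9$ has too few vertices to have a $\PP$-minor. Suppose that $G_1$ and $G_2$ are $\PP$-minor-free, that they meet in a single edge $ab$ and its ends, and that $G_1\cup G_2$ contains a subdivision of $\PP$. Since $\PP$ is 3-connected, all the branch vertices lie in one of the two graphs, say $G_1$. The part of the subdivision outside $G_1$ is then at most one path from $a$ to $b$. Replacing it by the edge $ab$ gives a subdivision of $\PP$ in $G_1$, a contradiction. The lemma follows by induction.
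\end{proof}

\end{document}
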